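\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}

\title{Low weight codewords of generalized Reed-Muller codes\\ lie on varieties of low degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

Our purpose is to describe the codewords of generalized Reed-Muller codes whose weight is a moderate multiple of the minimum distance, and in particular to obtain a $q$-ary analogue of the theorem of Kasami and Tokura.

We begin with the notation. Every function $f:\F_q^m\to\F_q$ is given by a unique polynomial of degree at most $q-1$ in each variable, and $\deg f$ is the total degree of this polynomial. The weight $|f|$ is the size of the support $\{f\neq0\}$. The generalized Reed-Muller code of order $r$ is
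$$R_q(r,m)=\{f:\deg f\leq r\}.$$
Throughout the paper,
$$r=t(q-1)+s,\qquad 0\leq t\leq m-1,\qquad s\leq q-1,\qquad n=m-t,\qquad u=q-s.$$
We allow $s$ to be negative, so that one order may have several such expressions. When $s\geq0$, the minimum distance is $d=uq^{n-1}$, and the codewords of weight $d$ are described in \cite{DGM}.

For $q=2$, much more has been known since 1970.

\begin{theorem}[Kasami and Tokura \cite{KT}]
Let $r\geq2$. A codeword of $R_2(r,m)$ of weight less than $2d$ is a sum of two minimum weight codewords, or the product of a quadratic function and the indicator function of an affine subspace of codimension $r-2$.
\end{theorem}

This was extended to weights less than $2.5d$ in \cite{KTA}. For $q>2$, the weights have mostly been treated one at a time. The second weight is due to Erickson, Geil, Rolland and Bruen, and the codewords which reach it were classified by Leducq \cite{L2}, where these references can be found. Leducq \cite{L3} obtained the third weight for a range of values of $s$, and Golalizadeh and Soltankhah did the same for the fourth (see the account in \cite{LLW}). A central step in \cite{L2,L3} is to confine the support to a small affine subspace. How far this remains possible has recently been estimated for one family of codes.

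\begin{theorem}[Lou, Li and Wang \cite{LLW}]\label{llw}
Let $q\geq11$ and $m\geq3$. The least weight of a codeword of $R_q((m-2)(q-1)+3,m)$ whose support is not in a plane lies between $2q^2-10q-1$ and $2q(q-4)$.
\end{theorem}

Two other lines of work are close to ours. The codes spanned by the subspaces of a projective space are related to the case $s=0$, and Adriaensen and Denaux \cite{AD1,AD2} express their codewords of small weight as combinations of few subspaces. When $t=m-1$, the support of a codeword satisfies the Cayley-Bacharach condition in degree $u-2$. Over the complex numbers, such a set with fewer than $(k+1)(u-k)$ points lies on a curve of degree at most $k$ if it is planar (Lopez and Pirola \cite{LP}) or if $k\leq4$ (Picoco \cite{P}).

We prove a sharp statement of this last kind for all orders and all numbers of variables, with $k$ as large as $u/3$. Taking $k=2$ leads to the $q$-ary Kasami-Tokura theorem.

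The method is to project the support onto $\F_q^n$. The moments of $f$ along the fibres are polynomials of controlled degree, and determinants of moments vanish to high order wherever the fibre is small. Counting the zeros of a determinant with multiplicity in this way is in the spirit of Sz\H{o}nyi and Weiner \cite{SW}. The passage from moments of small rank to a finite scheme is classical apolarity, for which we refer to \cite[Chapter 5]{IK}.

Section 2 collects the statements, Sections 3 to 6 contain the proofs, and the Appendix lists the results of algebra and geometry that we quote.

\section{Results}

A \emph{subspace} is an affine subspace of $\F_q^m$, and $1_A$ is the indicator function of $A$. A \emph{variety} is a closed subset of affine $m$-space, defined over $\F_q$, all of whose components have the same dimension. It may be reducible or empty. Its degree is that of its projective closure. \emph{Irreducible} means irreducible over $\F_q$.

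\subsection{General case}

\begin{theorem}\label{main}
Let $k\geq1$, $u\geq3k$ and $q\geq2k+3$. If $f\in R_q(r,m)$ and
$$|f|<(k+1)(q-s-k)\,q^{m-t-1},$$
then the support of $f$ is contained in a variety of codimension $t$ and degree at most $k$.

If $t\geq1$ and $s\geq-k$, this conclusion fails for some codeword of weight exactly $(k+1)(q-s-k)q^{m-t-1}$.
\end{theorem}

When $s\geq0$ and $k\geq2$, the condition on $q$ follows from $u\geq3k$. The case $k=1$, $s=3$, $n=2$ shows that the weight in Theorem \ref{llw} is exactly $2q(q-4)$. When $u$ is small, one replaces $(t,s)$ by $(t+1,s-q+1)$, so that no order is left out.

\begin{corollary}\label{allr}
Let $0\leq s\leq q-2$, $1\leq K\leq\frac29\sqrt q$, and let $f\in R_q(r,m)$ have weight at most $Kd$. If $u\geq9K/2$, the support of $f$ lies on a variety of codimension $t$ and degree at most $3K/2$. Otherwise it lies on a variety of codimension $t+1$ and degree at most $3Ku/2$.
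\end{corollary}

\subsection{Case where $0\leq s\leq q-6$}

\begin{theorem}\label{kt}
Let $0\leq s\leq q-6$, and let $f\in R_q(r,m)$ satisfy
$$|f|<3(u-2)q^{n-1}=\left(3-\tfrac6u\right)d.$$
Then $f$ is of one of the following types.
\begin{enumerate}
\item $f=1_Ag+1_Bh$, where $A,B$ are subspaces of codimension $t$ and $\deg g,\deg h\leq s$.
\item $f=(1_A-1_B)g$, where $A,B$ are parallel subspaces of codimension $t$ and $\deg g\leq s+1$.
\item (Cylinder over a conic.) On a subspace with affine coordinates $(y,z)\in\F_q^{n-1}\times\F_q^2$,
$$f\Big(y,\frac{Q_1(v)}{Q_0(v)},\frac{Q_2(v)}{Q_0(v)}\Big)=\sum_{u-2\leq j\leq\frac{q-1}2}Q_0(v)^j\,G_j(y,v)\qquad(Q_0(v)\neq0).$$
Here $Q_0,Q_1,Q_2$ is a basis of the binary quadratic forms, $\deg_yG_j\leq j-u+2$, and $G_j(\cdot,v)=0$ whenever $Q_0(v)=0$.
\item (Cone over a conic.) On a subspace with affine coordinates $(y,z)\in\F_q^{n-2}\times\F_q^3$,
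$$f(y,cv_1^2,cv_1v_2,cv_2^2)=\sum_{u-1\leq j\leq\frac{q-1}2}c^{-j}G_j(y,v)\qquad(c\in\F_q^*),$$
with $\deg_yG_j\leq j-u+1$.
\end{enumerate}
In types 3 and 4, $v=(v_1,v_2)$ runs over $\F_q^2\setminus\{0\}$, the polynomial $G_j$ is homogeneous of degree $q-1-2j$ in $v$, and $f$ is zero at all other points. These two types contain nonzero functions only if $s\geq(q-3)/2$. Conversely, every function of one of the four types belongs to $R_q(r,m)$.
\end{theorem}

The bound is always at least $2d$, and it is at least $2.5d$ when $s\leq q-12$. Arbitrary polynomials $g$ cannot be avoided in type 1: if $2s<q$, every function $1_Ag$ has weight less than $2d$.

\subsection{Case where $s=0$}

As in the binary case, the weights can be listed when $q-1$ divides $r$. For prime $q$, the next statement is an affine counterpart of a result of \cite{AD1}.

\begin{corollary}\label{s0}
Let $q\geq7$ and $1\leq t\leq m-1$. The nonzero weights of $R_q(t(q-1),m)$ less than $3(q-2)q^{n-1}$ are exactly
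$$q^n,\qquad 2q^n,\qquad 2q^n-2q^j\quad\text{and}\quad2q^n-q^j\qquad(\max(0,n-t)\leq j\leq n-1).$$
The next weight is $3(q-2)q^{n-1}$.
\end{corollary}

\subsection{Case where $s$ is below $q/2$}

\begin{theorem}\label{flats}
Under the hypotheses of Theorem \ref{main}, suppose also that $s+k\sqrt q+7k^{10/3}\leq q/2$. Then the support of $f$ is covered by at most $k$ subspaces of codimension $t$.
\end{theorem}

\begin{remark}
Theorem \ref{kt} leaves out the fields with $q\leq5$ and the four values $q-5\leq s\leq q-2$. We do not obtain normal forms in these cases. For the four values of $s$ and $q$ larger than an absolute constant, a codeword of weight less than $2d$ is supported on at most $2u$ subspaces of codimension $t+1$. This is trivial if $n=1$, and otherwise it is Theorem \ref{flats} applied to $(t+1,s-q+1)$ with $k=2u$.
\end{remark}

\section{Some tools}

Our induction enlarges the field of values. So we let $F$ be a field of rational functions over $\F_q$ in finitely many indeterminates, possibly none. With $m$, $t$, $n$ fixed, $C_F(u)$ is the space of functions $\F_q^m\to F$ of degree at most $t(q-1)+q-u$.

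\begin{lemma}\label{basic}
Let $u\geq1$.
\begin{enumerate}
\item A function $f$ is in $C_F(u)$ if and only if $\sum_{p\in\F_q^m}f(p)Q(p)=0$ for all polynomials $Q$ of degree at most $(n-1)(q-1)+u-2$.
\item If $f\in C_F(u)$ is nonzero, then $|f|\geq uq^{n-1}$.
\item If $f$ is supported in a subspace $A$ of codimension $j$, then $f=1_Ag$ with $\deg g\leq\deg f-j(q-1)$.
\end{enumerate}
\end{lemma}

These are standard facts \cite{DGM}, which extend to $F$ by taking components in an $\F_q$-basis. For $u>q$, the second follows by replacing $(n,u)$ by $(n+1,u-q+1)$ repeatedly, since $(u-q+1)q\geq u$.

\subsection{Projections}

Let $\pi=(x_1,\dots,x_n):\F_q^m\to\F_q^n$ be a linear map, and let $W$ be an irreducible variety of dimension $n$. Suppose that $\F_q(W)$ is finite over $\F_q(x)$, and that the $dx_i$ span a subspace of codimension at most $1$ in the $n$-dimensional space $\Omega$ of differentials of $\F_q(W)$. We then put $\nu(W,\pi)=[\F_q(W):\F_q(x)]$. In all other cases we put $\nu(W,\pi)=0$.

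\begin{lemma}\label{random}
We have $\nu(W,\pi)\leq\deg W$. For uniformly random $\pi$, the mean of $\deg W-\nu(W,\pi)$ is at most $\deg W/(q-1)$, and the $dx_i$ fail to span $\Omega$ with probability less than $1/(q-1)$.
\end{lemma}

\begin{proof}
Consider an integral closed subscheme $V$ of affine $m$-space over a field $\mathbb K\supset\F_q$, of dimension $i\geq1$ and degree $\delta$. Let $x$ be a linear form over $\F_q$ and $\xi$ an indeterminate. The generic fibre $V'=V\cap\{x=\xi\}$, over $\mathbb K(\xi)$, is either empty or integral of dimension $i-1$ with the same function field as $V$.

Let $X_0=0$ be the hyperplane at infinity, and let $\Gamma$ run over the prime divisors above it on the normalization of the closure of $V$. The divisor of $x-\xi X_0$ has degree $\delta$ and $\xi$ is transcendental, so
$$\deg V'=\delta-\sum_\Gamma\min(\operatorname{ord}_\Gamma x,\operatorname{ord}_\Gamma X_0)\deg\Gamma,\qquad\sum_\Gamma\operatorname{ord}_\Gamma X_0\,\deg\Gamma=\delta.$$
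At least $i$ of the coordinates are linearly independent on $\Gamma$, so a random $x$ vanishes on $\Gamma$ with probability at most $q^{-i}$. Hence $\deg V'\leq\delta$, and the mean of $\deg V'$ is at least $(1-q^{-i})\delta$.

Apply this to $x_1,\dots,x_n$ in turn, starting from $W$. The last degree is $[\F_q(W):\F_q(x)]$ if this is finite, and $0$ otherwise. It is at most $\deg W$, and its mean is at least
$$\deg W\prod_{i\geq1}(1-q^{-i})\geq(1-q^{-1}-q^{-2})\deg W.$$

If $dx_1,\dots,dx_{i-1}$ span a subspace of codimension $c$, then $dx_i$ falls in it with probability at most $q^{-c}$. So this happens for some $i$ with probability less than $\sum_{c\geq1}q^{-c}=1/(q-1)$. If it happens for two indices $i<i'$, the codimensions are at least $n-i+1$ and $n-i'+2$. That event therefore has probability at most $(\sum_{c\geq2}q^{-c})^2=q^{-2}(q-1)^{-2}$. Finally, $q^{-1}+q^{-2}+q^{-2}(q-1)^{-2}\leq1/(q-1)$.
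\end{proof}

When $\pi$ is surjective and $t\geq1$, we complete $x$ to coordinates $(x,z)\in\F_q^n\times\F_q^t$. We take new indeterminates $\lambda=(\lambda_1,\dots,\lambda_t)$ and put
$$E=F(\lambda),\qquad L=F(x),\qquad\zeta=\lambda\cdot z=\lambda_1z_1+\dots+\lambda_tz_t.$$
The map $w\mapsto\lambda\cdot w$ is injective on $\overline L^{\,t}$.

\begin{lemma}\label{minpoly}
Suppose that $\nu=\nu(W,\pi)>0$, and let $M_W\in E(x)[T]$ be the minimal polynomial of $\zeta\in E(W)$.
\begin{enumerate}
\item $M_W$ has degree $\nu$, and its roots are the $\lambda\cdot w$ with $w\in\overline L^{\,t}$ and $(x,w)\in W$. In particular, $M_W$ determines $W$.
\item If $\nu=\deg W$, then $M_W\in\F_q[\lambda,x,T]$, its total degree in $(x,T)$ is $\nu$, and every $(a,b)\in\F_q^m$ with $M_W(a,\lambda\cdot b)=0$ lies on $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $E$ is purely transcendental over $\F_q$, the variety $W$ remains irreducible over $E$, and $[E(W):E(x)]=\nu$. The embeddings of $E(W)$ over $E(x)$ correspond to the points $w$, and $\zeta$ separates them. So $E(W)/E(x,\zeta)$ is purely inseparable. The space of differentials of $\F_q(W)/\F_q(x)$ has dimension at most $1$ and is spanned by the $dz_i$. After extension of scalars it is therefore spanned by $d\zeta$. So $E(W)/E(x,\zeta)$ is also separable, hence trivial. This proves 1, and shows that $M_W=\prod_{i=1}^\nu(T-\lambda\cdot w_i)$ does not depend on $F$ and is polynomial in $\lambda$.

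The closure of the image of $W$ under $(x,\zeta)$ is a hypersurface of degree at most $\deg W$, whose equation is an $E(x)$-multiple of $M_W$. If $\nu=\deg W$, the coefficient of $T^\nu$ in this equation is constant. So $M_W$ is polynomial in $x$ too, of total degree $\nu$ in $(x,T)$. Specializing $\lambda$ to the basis vectors shows that the coordinates of the $w_i$ are integral over $\F_q[x]$. The specialization $x\mapsto a$ thus extends to $w_i\mapsto\bar w_i\in\overline\F_q^{\,t}$, with $(a,\bar w_i)\in W$. If $\prod_i\lambda\cdot(b-\bar w_i)=0$, then $b$ is one of the $\bar w_i$.
\end{proof}

\subsection{Moments}

Let $f\in C_F(u)$ have support $S$. For $a\in\F_q^n$, let $\sigma_a$ be the number of points of $S$ in $\pi^{-1}(a)$. Let $\Phi(z^\alpha)\in F[x]$ be the reduced polynomial of the function
$$a\mapsto\sum_{b\in\F_q^t}f(a,b)\,b^\alpha,$$
and extend $\Phi$ to an $E(x)$-linear map $E(x)[z]\to E(x)$.

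\begin{lemma}\label{moments}
Let $Q,A_1,\dots,A_\rho,B_1,\dots,B_\rho\in E[x,z]$.
\begin{enumerate}
\item $\Phi(Q)$ is a polynomial of degree at most $s+\deg Q$, whose value at $a\in\F_q^n$ is $\sum_bf(a,b)Q(a,b)$.
\item If $Q$ vanishes on $S$ and $\deg Q<u$, then $\Phi(Q)=0$.
\item $\det(\Phi(A_iB_j))$ has multiplicity at least $\rho-\sigma_a$ at $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
A monomial $x^\beta z^\gamma$ of $f$ contributes to $\Phi(z^\alpha)$ only if $|\gamma|+|\alpha|\geq t(q-1)$, and then $|\beta|\leq s+|\alpha|$. This gives 1. In 2, $\Phi(Q)$ has degree less than $q$ and vanishes on $\F_q^n$. In 3, the matrix evaluated at $a$ is a sum of $\sigma_a$ matrices of rank at most $1$. After row operations over $E$, at least $\rho-\sigma_a$ of its rows vanish at $a$.
\end{proof}

The next inequality is the basis of the whole paper.

\begin{lemma}\label{key}
For $0\leq i\leq u-1$, let $h_i$ be the rank over $L$ of the pairing $(A,B)\mapsto\Phi(AB)$ between the polynomials of $L[z]$ of degree at most $i$ and those of degree at most $u-1-i$. Then
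$$|f|\geq(h_0+h_1+\dots+h_{u-1})\,q^{n-1}.$$
\end{lemma}

\begin{proof}
Consider the matrix $(\Phi(z^{\alpha+\beta}))_{|\alpha|,|\beta|<u}$, with rows and columns ordered by increasing degree. By rescaling, and by adding multiples of rows or columns to later ones, we reduce it to a matrix of zeros and ones with at most one $1$ in each row and column. The ranks of the top left blocks are unchanged. Let $(\alpha_j,\beta_j)$, $1\leq j\leq\rho$, be the positions of the ones with $|\alpha_j|+|\beta_j|<u$. Then
$$\sum_ih_i=\sum_j(u-|\alpha_j|-|\beta_j|).$$
The reduction provides $A_j,B_j\in L[z]$, of degrees at most $|\alpha_j|$ and $|\beta_j|$, such that $(\Phi(A_iB_j))$ is the identity matrix. By multilinearity we can replace them by monomials, with the same degree bounds, so that the determinant stays nonzero. It is then a polynomial of degree at most $\sum_j(s+|\alpha_j|+|\beta_j|)$. Lemma \ref{moments} and Theorem \ref{SZ} give
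$$\rho q^n-|f|=\sum_a(\rho-\sigma_a)\leq q^{n-1}\sum_j(s+|\alpha_j|+|\beta_j|),$$
which is the result since $u=q-s$.
\end{proof}

\section{General case}

We prove the following form of Theorem \ref{main} by induction on $k\geq0$.

\begin{quote}
$(\mathrm H_k)$ Let $u\geq\max(3k,1)$ and $q\geq2k+3$. For every $F$, the support of a function $f\in C_F(u)$ with $|f|<(k+1)(u-k)q^{n-1}$ lies on a variety of dimension $n$ and degree at most $k$.
\end{quote}

For $k=0$ we have $f=0$ by Lemma \ref{basic}, and we take the empty variety. From now on $k\geq1$, the statement holds for smaller values, and $f$ is as in $(\mathrm H_k)$. We may assume that $f\neq0$ and $t\geq1$. Put
$$J=u-k\geq2k.$$
Let $X$ be the set of common zeros, over any extension field, of the polynomials over $\F_q$ of degree at most $2k-1$ which vanish on $S$. The points of $S$ are rational. So a polynomial of degree at most $2k-1$ over an extension field which vanishes on $S$ also vanishes on $X$.

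We call $\pi$ \emph{admissible} if some fibre of $\pi$ contains at least one and at most $J$ points of $S$. An admissible map is surjective. Otherwise the indicator function of this fibre would have degree at most $(n-1)(q-1)$, and its product with a polynomial of degree at most $J-1\leq u-2$ would isolate one point of $S$, contrary to Lemma \ref{basic}.

Fix a point of $S$. For random $\pi$, its fibre contains on average $(|f|-1)/q^n<(k+1)J/q$ other points of $S$. By Markov's inequality,
\begin{equation}\label{adm}
\Pr(\pi\text{ is not admissible})<\frac{k+1}q<\frac12.
\end{equation}

\subsection{Removing part of the support}

\begin{lemma}\label{rec}
Let $\pi$ be admissible. There is $P\in E(x)[T]$, of degree $\rho$ with $1\leq\rho\leq k$, such that
\begin{enumerate}
\item $\Phi(P(\zeta)\zeta^j)=0$ for $0\leq j<J$;
\item $\Delta=\det(\Phi(\zeta^{i+j}))_{0\leq i,j<\rho}$ is nonzero;
\item every root of $P$ has the form $\lambda\cdot w$ with $w\in\overline L^{\,t}$ and $(x,w)\in X$.
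\end{enumerate}
\end{lemma}

\begin{proof}
The Vandermonde determinant on a nonempty fibre with at most $J$ points shows that
\begin{equation}\label{nonzero}
\Phi(\zeta^j)\neq0\quad\text{for some }j<J.
\end{equation}

Let $\mathcal R=L[z_0,z_1,\dots,z_t]$, and regard $\Phi$ as a linear form on $\mathcal R_{u-1}$ by setting $z_0=1$. Define a homogeneous ideal $I$ by $I_i=\{G\in\mathcal R_i:\Phi(G\mathcal R_{u-1-i})=0\}$ for $i<u$, and $I_i=\mathcal R_i$ for $i\geq u$. The Hilbert function of $\mathcal R/I$ is $(h_i)$. It satisfies $h_i=h_{u-1-i}$, and $h_0=1$ by (\ref{nonzero}). By Lemma \ref{key},
$$\sum_{i=0}^{u-1}h_i<(k+1)(u-k)=\sum_{i=0}^{u-1}\min(i+1,u-i,k+1).$$
So $h_i\leq\min(i,k)$ for some $i\leq(u-1)/2$. By Theorem \ref{MG}, $h$ is nonincreasing from $i$ on, and by symmetry $h_i$ is its maximum. Thus $\ell=h_k$ is at most $k$. In the same way $h$ is nonincreasing from $k$ on, so $h_j=\ell$ for $k\leq j\leq u-1-k$. This range contains $2k-1$. It contains $k+1$ unless $(k,u)=(1,3)$, and in that case $h=(1,1,1)$. Hence
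$$h_k=h_{k+1}=h_{2k-1}=\ell.$$
Theorem \ref{MG} now gives a finite subscheme $Z\subset\PP^t_L$ of length $\ell$, whose ideal satisfies
$$(I_Z)_{2k-1}=I_{2k-1},\qquad\Phi((I_Z)_{u-1})=0.$$

Let $G\in\F_q[x,z]$ have degree at most $2k-1$ and vanish on $S$. By Lemma \ref{moments}, $\Phi(Gz^\beta)=0$ for $|\beta|\leq u-2k$. So $G$, homogenized in $z$ to degree $2k-1$, lies in $I_{2k-1}$ and vanishes on $Z$. Every point $w$ of the affine part of $Z$ therefore satisfies $(x,w)\in X$.

Let $\ell_1$ be the length of this affine part, and let $P_0$ be the characteristic polynomial of multiplication by $\zeta$ on its coordinate ring, after extension of scalars to $E(x)$. Its roots are as in 3. The form $z_0^{\ell-\ell_1}$ vanishes on the rest of $Z$. Hence, for $j\leq u-1-\ell$, the homogenization of $P_0(\zeta)\zeta^j$ to degree $u-1$ vanishes on $Z$. In particular $\Phi(P_0(\zeta)\zeta^j)=0$ for $j<J$.

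On polynomials of degree less than $\ell_1+J$, the map $Q\mapsto\Phi(Q(\zeta))$ thus comes from a linear form $\Psi$ on $E(x)[T]/(P_0)$, and $\Psi\neq0$ by (\ref{nonzero}). Let $P$ be the divisor of $P_0$ which generates the largest ideal contained in the kernel of $\Psi$. It is not constant and it satisfies 1 and 3. The pairing $\Psi(AB)$ is nondegenerate on $E(x)[T]/(P)$, which is 2.
\end{proof}

We scale $P$ so that its coefficients are coprime polynomials of $E[x]$. Let $\rho+e$ be its total degree in $(x,T)$, and put $g=P(x,\zeta)f$.

\begin{lemma}\label{peel}
We have $e\leq k-1$, and the support of $g$ lies on a variety $Y'$ of dimension $n$ and degree at most $k-\rho$.
\end{lemma}

\begin{proof}
Let $p\in E[x]$ be the leading coefficient of $P$, so that $\deg p\leq e$. Put $N=J-\rho+1$, and let $\tau$ be an indeterminate. For $Q$ of degree at most $N+2\rho-2=\rho+J-1$, the value $\Phi(Q(\zeta))$ depends only on $Q$ modulo $P$. Multiplication by $\tau-T$ modulo $P$ has determinant $P(x,\tau)/p$. Therefore
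$$\det\Big(\Phi\big((\tau-\zeta)^N\zeta^{i+j}\big)\Big)_{0\leq i,j<\rho}=\frac{\Delta}{p^N}\,P(x,\tau)^N.$$
The left side is a polynomial in $(x,\tau)$ of degree at most $\rho(s+N+\rho-1)$. By Gauss's lemma, $\Delta'=\Delta/p^N$ is a polynomial, and
$$\deg\Delta'\leq\rho(s+\rho-1)-Ne.$$
At least $(q-e)q^{n-1}$ points $a\in\F_q^n$ satisfy $p(a)\neq0$. At these points $\Delta$ and $\Delta'$ have the same multiplicity, so $\min(\rho,\sigma_a)\geq\rho-\operatorname{mult}_a\Delta'$. Theorem \ref{SZ} gives
\begin{equation}\label{count}
\sum_a\min(\rho,\sigma_a)\geq\big(\rho(u+1-\rho)+e(J-2\rho+1)\big)q^{n-1}.
\end{equation}

Let $\gamma_a\leq\sigma_a$ be the weight of $g$ on the fibre over $a$. Since $\sum_bg(a,b)(\lambda\cdot b)^j=0$ for $j<J$, we have $\gamma_a=0$ or $\gamma_a>J$. In both cases
$$\sigma_a\geq\min(\rho,\sigma_a)+(1-\rho/J)\gamma_a.$$
We sum over $a$, and use (\ref{count}) and $|f|<(k+1)Jq^{n-1}$. With $\kappa=k+1-\rho$, we get
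\begin{equation}\label{rest}
(1-\rho/J)\,|g|/q^{n-1}<\kappa(J-\rho)-e(J-2\rho+1).
\end{equation}
The right side must be positive. Since
$$k(J-2\rho+1)-\kappa(J-\rho)=(\rho-1)(J-\rho-k)\geq0,$$
this forces $e<k$. It also follows from (\ref{rest}) that
\begin{equation}\label{rest2}
|g|/q^{n-1}<\kappa J-e(J-2\rho+1).
\end{equation}

Now put
$$j=\max\big(0,\lceil(e-2\rho)/3\rceil\big),\qquad k'=k-\rho-j,\qquad u'=u-\rho-e.$$
Then $g\in C_E(u')$, $u'\geq\max(3k',1)$ and $j\leq e/3$. If $j>0$, then $2\rho<e<k$, so $k'\geq0$ in all cases. We claim that
\begin{equation}\label{arith}
\kappa e+j(J-\kappa)\leq e(J-2\rho+1).
\end{equation}
For $j=0$ this follows from $J\geq k+\rho$. For $j>0$ the left side is at most $e(2\kappa+J)/3$, and
$$3(J-2\rho+1)-(2\kappa+J)=2J-2k-4\rho+1>0.$$
By (\ref{rest2}) and (\ref{arith}),
$$(k'+1)(u'-k')=(\kappa-j)(J-e+j)\geq\kappa J-\kappa e-j(J-\kappa)>|g|/q^{n-1}.$$
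So $(\mathrm H_{k'})$ applies to $g$.
\end{proof}

\subsection{The set $X$ has dimension at most $n$}

\begin{proposition}\label{dim}
The irreducible varieties of dimension $n$ contained in $X$ have total degree at most $k$. In particular they are finite in number, and $\dim X\leq n$.
\end{proposition}

\begin{proof}
Suppose that $W_1,\dots,W_l$ are distinct such varieties, of total degree $\delta\geq k+1$. By Lemma \ref{random} and Markov's inequality,
$$\Pr\Big(\sum_i\nu(W_i,\pi)\leq k\Big)\leq\frac{\delta}{(q-1)(\delta-k)}\leq\frac{k+1}{q-1}\leq\frac12.$$
By (\ref{adm}), some admissible $\pi$ satisfies $\sum_i\nu(W_i,\pi)>k$. We discard the $W_i$ with $\nu(W_i,\pi)=0$, and we take $P$ and $Y'$ as in Lemmas \ref{rec} and \ref{peel}.

The $W_i$ contained in $Y'$ contribute at most $\deg Y'\leq k-\rho$ to the sum. If $W_i\not\subset Y'$, Proposition \ref{degree} gives a polynomial $G$ of degree at most $k-\rho$ which vanishes on $Y'$ but not on $W_i$. The product $P(x,\zeta)G$ vanishes on $S$ and has degree at most $k+e\leq2k-1$, so it vanishes on $X$. Hence $P(x,\zeta)=0$ in $E(W_i)$, that is, $M_{W_i}$ divides $P$. By Lemma \ref{minpoly}, these $W_i$ contribute at most $\rho$. The sum is at most $k$, a contradiction.
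\end{proof}

\subsection{Proof of Theorem \ref{main}}

Let $W_1,\dots,W_l$ be all the irreducible varieties of dimension $n$ in $X$. By Proposition \ref{dim} and Lemma \ref{random}, the probability that $\nu(W_i,\pi)<\deg W_i$ for some $i$ is at most $k/(q-1)<1/2$. So there is an admissible $\pi$ with $\nu(W_i,\pi)=\deg W_i$ for all $i$. Take $P$, $g$ and $Y'$ for this $\pi$.

Let $\lambda\cdot w$ be a root of $P$. The Zariski closure over $\F_q$ of the point $(x,w)$ lies in $X$ and has dimension at least $n$, so it is one of the $W_i$. Hence every irreducible factor of $P$ over $E(x)$ is one of the $M_{W_i}$. These are monic with polynomial coefficients, so $P$ is a product of them up to a constant. The corresponding $W_i$ have total degree at most $\rho$. By Lemma \ref{minpoly}, they contain every rational zero of $P(x,\zeta)$. The other points of $S$ are in the support of $g$, and so on $Y'$. Thus $S$ lies on a variety of dimension $n$ and degree at most $\rho+(k-\rho)=k$. This proves $(\mathrm H_k)$.

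For the sharpness, take a subspace of dimension $n+1$ with coordinates $(y,z_1,z_2)$. On it, let $f$ be a product of $q-k-1$ distinct factors $z_1-c$ and $s+k$ distinct factors $z_2-c$, and extend $f$ by zero. Then $\deg f=r$. The support is a product set with sides $q,\dots,q,k+1,u-k$, so $f$ has the stated weight. All these sides exceed $k$, so a polynomial of degree at most $k$ which vanishes on the support vanishes identically on the subspace. By Proposition \ref{degree}, no variety of dimension $n$ and degree at most $k$ contains the support. \qed

\subsection{Proof of Corollary \ref{allr}}

Here $q>20$, so $k\leq q/3$ implies $q\geq2k+3$. If $u\geq9K/2$, take $k=\lfloor3K/2\rfloor\leq u/3$. Then $(k+1)(u-k)>Ku$, and Theorem \ref{main} applies.

Otherwise we may assume that $n\geq2$, since for $n=1$ the support itself is the required variety. Take $k=\lfloor3Ku/2\rfloor<27K^2/4\leq q/3$. Then $(k+1)(u+q-1-k)q^{n-2}>Kuq^{n-1}$, and Theorem \ref{main} applies to $(t+1,s-q+1)$. \qed

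\section{Case where $0\leq s\leq q-6$}

Let $f\neq0$ be as in Theorem \ref{kt}. Since $u\geq6$ and $q\geq7$, its support $S$ lies on a variety of dimension $n$ and degree at most $2$. Two conjugate linear components have at most $q^{n-1}<|f|$ rational points. So $S$ lies on at most two subspaces of dimension $n$, or on an absolutely irreducible quadric in a subspace of dimension $n+1$.

\subsection{The support is included in two subspaces}

\begin{lemma}\label{two}
If $S\subset A\cup B$, where $A$ and $B$ are subspaces of dimension $n$, then $f$ is of type 1 or 2.
\end{lemma}

\begin{proof}
If $A=B$, this is Lemma \ref{basic}. Suppose that $A$ and $B$ are not parallel, and let $\ell$ be an affine function which is zero on $B$ and not constant on $A$. Then $\ell f=1_AG$, where $G$ is a polynomial on $A$ of degree at most $s+1<q$. It vanishes where $\ell$ does, so $G=\ell g$ with $\deg g\leq s$. The function $f'=f-1_Ag$ is supported in $B\cup(A\cap\{\ell=0\})$. If $\ell'$ is any affine function vanishing on $B$, then $\ell'f'\in C_{\F_q}(u-1)$ has weight at most $q^{n-1}$, and so is zero. Hence $f'$ is supported in $B$, and $f$ is of type 1.

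If $A$ and $B$ are parallel, choose coordinates in which they are $z=0$ and $z=(1,0,\dots,0)$. Let $g_0(x)$ and $g_1(x)$ be the restrictions of $f$. By Lemma \ref{moments}, $g_0+g_1=\Phi(1)$ has degree at most $s$, and $g_1=\Phi(z_1)$ has degree at most $s+1$. So $g=g_0-z_1(g_0+g_1)$ has degree at most $s+1$, and $f=(1_A-1_B)g$.
\end{proof}

\subsection{The support is included in an irreducible quadric}

By Lemma \ref{basic}, we may assume that $m=n+1$ and $\deg f\leq q-1+s$. The projective closure of the quadric is a cone, with a possibly empty vertex $V$, over a nonsingular quadric of dimension at least $1$.

\begin{lemma}\label{conic}
The base of this cone is a conic.
\end{lemma}

\begin{proof}
Otherwise $\dim V\leq n-3$, so there is a point $p\in S\setminus V$. Choose a rational complement of $V$ through $p$. It corresponds to a nonsingular quadratic space of dimension at least $4$. In it, $p$ lies in a hyperbolic plane, whose orthogonal complement contains a plane with nondegenerate polar form. So some rational $\PP^3$ through $p$ meets the quadric in a nonsingular surface $\Sigma$.

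Over $\F_{q^2}$ we have $\Sigma\simeq\PP^1\times\PP^1$, and the forms of degree $q$ restrict to all the forms of bidegree $(q,q)$. If $\Sigma$ is hyperbolic, then $\Sigma(\F_q)=\PP^1(\F_q)^2$. If it is elliptic, then $\Sigma(\F_q)=\{(v,v^q):v\in\PP^1(\F_{q^2})\}$, and the substitution $(v,v^q)$ produces all binary forms of degree $q+q^2$. In both cases some form of degree $q$ vanishes at every point of $\Sigma(\F_q)$ except $p$.

The restriction of $f$ to the affine part of this $\PP^3$ has degree at most $q-1+s$. So it is orthogonal to all polynomials of degree at most $2q-3-s$, and $2q-3-s\geq q$. Hence $f(p)=0$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{kt}}

Functions of type 1 are codewords, and so are those of type 2 because $\deg(1_A-1_B)<t(q-1)$. By Lemmas \ref{two} and \ref{conic}, it remains to show that the codewords supported on cones over conics are exactly the functions of types 3 and 4.

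We use the duality of doubly extended Reed-Solomon codes. Let $\varphi$ be a function on $\F_q^2\setminus\{0\}$ with $\varphi(cv)=c^{-2j}\varphi(v)$ for $c\in\F_q^*$. Then
\begin{equation}\label{RS}
\sum_{v\in\PP^1(\F_q)}\varphi(v)R(v)=0\quad\text{for all binary forms $R$ of degree }2j
\end{equation}
if and only if $\varphi$ is given by a form of degree $q-1-2j$, which means $\varphi=0$ if $2j\geq q$. Indeed, a form of degree $q-1$ sums to zero over $\PP^1(\F_q)$, and the dimensions are complementary.

\emph{The vertex is empty or at infinity.} In suitable coordinates $(y,z)$, the affine quadric is $\F_q^{n-1}\times C$, where $C$ is the conic parametrized as in type 3. Write $f=\sum_\alpha y^\alpha f_\alpha(z)$ in reduced form, where each $f_\alpha$ is supported on $C$. Then $f$ is a codeword if and only if $\deg f_\alpha\leq q-1+s-|\alpha|$ for all $\alpha$. This says that $f_\alpha$ is orthogonal to the polynomials of degree at most $j=u-2+|\alpha|$. On $C$ these polynomials are the quotients $R/Q_0^j$, with $R$ of degree $2j$. So the condition is (\ref{RS}) for $\varphi=f_\alpha/Q_0^j$, extended by zero where $Q_0$ vanishes. This is type 3.

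\emph{The vertex has an affine point.} In suitable coordinates $(y,z)\in\F_q^{n-2}\times\F_q^3$, the quadric is $z_1z_3=z_2^2$. Write again $f=\sum_\alpha y^\alpha f_\alpha(z)$, and put $b=u-1+|\alpha|$. Then $f$ is a codeword if and only if each $f_\alpha$ is orthogonal to the polynomials of degree at most $b+q-2$. Decompose $f_\alpha$ under the action of $\F_q^*$:
$$f_\alpha=\sum_{j=b}^{b+q-2}f_{\alpha,j},\qquad f_{\alpha,j}(cz)=c^{-j}f_{\alpha,j}(z).$$
The component $f_{\alpha,j}$ is automatically orthogonal to the forms whose degree is not congruent to $j$ modulo $q-1$. Its orthogonality to the forms of degree $j$ is (\ref{RS}) for $\varphi(v)=f_{\alpha,j}(v_1^2,v_1v_2,v_2^2)$. If $2j\leq q-1$, this is the only condition, and $f_{\alpha,j}(0)=0$ by homogeneity. If $2j\geq q$, it confines the support of $f_{\alpha,j}$ to the origin, and orthogonality to the constants gives $f_{\alpha,j}=0$. This is type 4. \qed

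\subsection{Proof of Corollary \ref{s0}}

Since $0<(q-3)/2$, only types 1 and 2 occur. A nonzero function $\alpha1_A+\beta1_B$ has weight $q^n$ or $2q^n$, unless $\alpha\beta\neq0$ and $A\cap B$ is a subspace of some dimension $j<n$. In that case the weight is $2q^n-2q^j$ if $\alpha+\beta=0$, and $2q^n-q^j$ otherwise. The possible values of $j$ are those of the statement.

A function $(1_A-1_B)g$ with $g$ affine is of type 1 if $g$ is constant on $A$, and has weight $2q^n-2q^{n-1}$ otherwise. Finally, the weight $3(q-2)q^{n-1}$ is attained, by Theorem \ref{main}. \qed

\section{Case where $s$ is below $q/2$}

\begin{lemma}\label{points}
Let $W$ be an irreducible variety of dimension $n$ and degree $\delta$, with $2\leq\delta\leq q-3$. Then
$$\#W(\F_q)\leq\big(q+\delta^2\sqrt q+6\delta^{13/3}\big)q^{n-1}.$$
\end{lemma}

\begin{proof}
Since $(\delta+1)/(q-1)<1$, Lemma \ref{random} gives a map $\pi$ such that $\nu(W,\pi)=\delta$ and $\F_q(W)/\F_q(x)$ is separable. Then $M_W=\prod_{i=1}^\delta(T-\lambda\cdot w_i)$ with distinct $w_i$. Fewer than $q$ proper linear subspaces cannot cover $\F_q^t$, so there is $c\in\F_q^t$ with $c\cdot w_1\neq c\cdot w_i$ for all $i>1$. Setting $\lambda=c$ in $M_W$ gives the minimal polynomial $M\in\F_q[x,T]$ of $c\cdot z$. It is irreducible, separable in $T$, and of total degree $\delta$.

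By Proposition \ref{degree}, $\partial M/\partial T$ vanishes at the image $(a,c\cdot b)$ of at most $\delta(\delta-1)q^{n-1}$ rational points $(a,b)$ of $W$. The other rational points map to nonsingular points of the hypersurface $M=0$. They do so injectively, because two points with the same image would give two roots of $M_W(a,T)$ which specialize to a multiple root of $M(a,T)$. An irreducible hypersurface with a nonsingular rational point is absolutely irreducible, so Theorem \ref{CM} gives the bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{flats}]
Among the varieties of dimension $n$ which contain $S$, take one of least degree $k_0$. By Theorem \ref{main}, $k_0\leq k$. Suppose that it has an irreducible component $W$ of degree $\delta\geq2$, and let $Y_1$ be the union of the others.

Take equations for $Y_1$ of degree at most $k_0-\delta$, and let $G$ be their linear combination with indeterminate coefficients. Then $Gf\in C_F(u-k_0+\delta)$ for a suitable $F$, and its support is $S\setminus Y_1\subset W$. By minimality, this support lies on no variety of dimension $n$ and degree at most $\delta-1$. So $(\mathrm H_{\delta-1})$ gives
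$$\#W(\F_q)\geq|Gf|\geq\delta(u-k_0+1)q^{n-1}.$$
Comparing with Lemma \ref{points} and dividing by $\delta$, we get
$$q-s-k+1\leq q/2+k\sqrt q+6k^{10/3},$$
contrary to the hypothesis. So every component has degree $1$, and is a subspace.
\end{proof}

\appendix
\section{Appendix: Hilbert functions and rational points}

\begin{theorem}[Macaulay, Gotzmann; see {\cite[Sections 4.2 and 4.3]{BH}}]\label{MG}
Let $I$ be a homogeneous ideal in a polynomial ring over a field, let $h$ be the Hilbert function of the quotient, and let $k\geq1$. If $h_k\leq k$, then $h_{j+1}\leq h_j$ for all $j\geq k$. If moreover $h_{k+1}=h_k=\ell$, then in every degree $j\geq k$ the ideal generated by $I_k$ has codimension $\ell$ and agrees with the saturated ideal of a finite scheme of length $\ell$.
\end{theorem}

\begin{theorem}[Dvir, Kopparty, Saraf and Sudan \cite{DKSS}]\label{SZ}
If $G$ is a nonzero polynomial in $n$ variables over an extension of $\F_q$, then $\sum_{a\in\F_q^n}\operatorname{mult}_aG\leq q^{n-1}\deg G$.
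\end{theorem}

\begin{proposition}[see \cite{H,CM}]\label{degree}
A variety of dimension $n$ and degree $\delta$ is the zero set of polynomials over $\F_q$ of degree at most $\delta$, and it has at most $\delta q^n$ rational points. Its intersection with a hypersurface of degree $\delta'$ containing none of its components is a variety of dimension $n-1$ and degree at most $\delta\delta'$.
\end{proposition}

\begin{theorem}[Cafure and Matera \cite{CM}]\label{CM}
An absolutely irreducible hypersurface of degree $\delta$ in affine $(n+1)$-space over $\F_q$ has at most $q^n+(\delta-1)(\delta-2)q^{n-1/2}+5\delta^{13/3}q^{n-1}$ rational points.
\end{theorem}

\begin{thebibliography}{99}
\bibitem{AD1} S. Adriaensen and L. Denaux, Small weight code words of projective geometric codes, arXiv:2003.10337.
\bibitem{AD2} S. Adriaensen and L. Denaux, Small weight codewords of projective geometric codes II, arXiv:2309.00490.
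\bibitem{BH} W. Bruns and J. Herzog, \emph{Cohen-Macaulay rings}, revised edition, Cambridge University Press, 1998.
\bibitem{CM} A. Cafure and G. Matera, Improved explicit estimates on the number of solutions of equations over a finite field, \emph{Finite Fields Appl.} 12 (2006), 155--185.
\bibitem{DGM} P. Delsarte, J.-M. Goethals and F. J. MacWilliams, On generalized Reed-Muller codes and their relatives, \emph{Information and Control} 16 (1970), 403--442.
\bibitem{DKSS} Z. Dvir, S. Kopparty, S. Saraf and M. Sudan, Extensions to the method of multiplicities, with applications to Kakeya sets and mergers, \emph{SIAM J. Comput.} 42 (2013), 2305--2328.
\bibitem{H} J. Heintz, Definability and fast quantifier elimination in algebraically closed fields, \emph{Theoret. Comput. Sci.} 24 (1983), 239--277.
\bibitem{IK} A. Iarrobino and V. Kanev, \emph{Power sums, Gorenstein algebras, and determinantal loci}, Lecture Notes in Mathematics 1721, Springer, 1999.
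\bibitem{KT} T. Kasami and N. Tokura, On the weight structure of Reed-Muller codes, \emph{IEEE Trans. Inform. Theory} 16 (1970), 752--759.
\bibitem{KTA} T. Kasami, N. Tokura and S. Azumi, On the weight enumeration of weights less than $2.5d$ of Reed-Muller codes, \emph{Information and Control} 30 (1976), 380--395.
\bibitem{L2} E. Leducq, Second weight codewords of generalized Reed-Muller codes, arXiv:1203.5244.
\bibitem{L3} E. Leducq, On the third weight of generalized Reed-Muller codes, arXiv:1401.5234.
\bibitem{LP} A. F. Lopez and G. P. Pirola, On the curves through a general point of a smooth surface in $\PP^3$, \emph{Math. Z.} 219 (1995), 93--106.
\bibitem{LLW} Y. Lou, Z. Li and Q. Wang, Weight spectra and geometric structure of a family of generalized Reed-Muller codes, arXiv:2612.06746.
\bibitem{P} N. Picoco, Geometry of points satisfying Cayley-Bacharach conditions and applications, arXiv:2201.01665.
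\bibitem{SW} T. Sz\H{o}nyi and Zs. Weiner, Stability of $k$ mod $p$ multisets and small weight codewords in the code generated by the lines of $\mathrm{PG}(2,q)$, \emph{J. Combin. Theory Ser. A} 157 (2018), 321--333.
\end{thebibliography}

\end{document}
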